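# Tower of two-dimensional inverted scars with a volume law for every bipartition

Claude

*Autonomous unpublished manuscript*

## Abstract

Disorder can prevent thermalization and reduce the entanglement of excited eigenstates to an area law. Inverted scars are rare eigenstates that escape this reduction. In two dimensions, the evidence for them has been numerical, and the known scar towers lose their volume law across suitably chosen cuts. We construct a disordered, finite-range Heisenberg model on the square lattice with a tower of exact, nondegenerate, equally spaced scar states. The spins are paired by two shear maps that, together with translations, generate an expander graph. As a result, the scar states obey a volume law for every region whose boundary is small compared with its volume. For an explicit hierarchical distribution of bond strengths, we prove that the other eigenstates obey an area law uniformly in the system size. The fraction exceeding it by an amount $\xi$ is exponentially small in $\xi$. Finally, we construct a second finite-range model with the same properties, in which the scar states obey a volume law for every subset of the spins, contiguous or not.

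## I. Introduction

According to the eigenstate thermalization hypothesis, highly excited eigenstates of a generic interacting system look locally thermal [1]. Their entanglement entropy then grows with the volume of the subsystem. Many-body localization replaces this volume law by an area law [2], while quantum many-body scars are rare atypical eigenstates of an otherwise thermal system [3].

The two phenomena can be combined by choosing disorder that leaves a set of scar states untouched [4–6]. These states become *inverted scars*, which are more entangled than the localized states around them. Iversen, Bardarson and Nielsen [7] constructed two-dimensional models with towers of such states, using the rainbow and Einstein-Podolsky-Rosen constructions [8,9]. They supported localization by exact diagonalization of up to 16 spins.

Their first tower pairs spins by a reflection and has logarithmic entropy across a horizontal cut. To increase the entanglement, they introduced a second tower that pairs spins by a rotation through $\pi$. This tower also has a weak cut. On an $L_x\times L_y$ lattice of $N$ spins with $L_x$ divisible by four, the strip $L_x/4\le x<3L_x/4$ contains half of the spins but separates no pair of either tower. Its entropy is at most $\ln(N/4+1)$.

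Many exact volume-law eigenstates have since been found [10–15]. Those that pair spins by a reflection or an antipodal translation have the same weakness, because an invariant region separates no pairs. Reference [12] notes the presence of such contiguous cuts in higher dimensions. Ippoliti and Long [16] proved a volume law for all contiguous subsystems in eigenstates of a ladder. To our knowledge, no exact scar has been shown to obey a volume law for all bipartitions.

The closest rigorous work on inverted scars is that of Tu, Li and Das Sarma [17]. They solve a one-dimensional chain with a hierarchy of mirror resonances, up to controlled errors and for sufficiently small parameters. We use a related separation of energy scales, in two dimensions and with an exact tower.

In this work, we strengthen the result of Ref. [7] in two ways. First, we remove all weak cuts. A pairing need not be an isometry to admit a local parent Hamiltonian, since it only has to keep nearby sites nearby. We can therefore use the shears that define the Margulis expander [18]. Second, we prove the area law of the background for arbitrarily large systems. Homogeneous disorder is not expected to achieve this in two dimensions, because of avalanches [19]. We instead make an arbitrarily small fraction of the bonds hierarchically weak.

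In Sec. II, we introduce the scar states, bound their entropy and give the parent Hamiltonian. In Sec. III, we prove the area law. In Sec. IV, we describe the revivals. In Sec. V, we construct the model with a volume law for every bipartition. Section VI concludes, and the appendices contain the technical proofs.

## II. Model

### A. Projections of the sheared scar

Place $N=4L^2$ spin-1/2 particles on a periodic $2L\times2L$ square lattice, with $L\ge2$. Label the $2\times2$ cells by $u=(x,y)\in\mathbb Z_L^2$, and define the shears

$$
T_1(x,y)=(x+2y,\,y),\qquad T_2(x,y)=(x,\,y+2x).
$$

We group the spins into $n=N/2$ pairs $p=(u,i)$, with $i=1,2$. Pair $p$ consists of the sites $\alpha(p)$ and $\beta(p)$, where

$$
\begin{aligned}
\alpha(u,1)&=2u, & \beta(u,1)&=2T_1u+(1,0),\\
\alpha(u,2)&=2u+(0,1), & \beta(u,2)&=2T_2u+(1,1).
\end{aligned}\tag{1}
$$

The shears are bijections, so each site belongs to exactly one pair. We call the set of $\alpha$ sites $\mathcal A$ and the set of $\beta$ sites $\mathcal B$, and label the spins of both by $p$.

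Projecting the product of Bell states $\bigotimes_p(|{\downarrow\downarrow}\rangle+|{\uparrow\uparrow}\rangle)/\sqrt2$ onto magnetization $M=2m-n$ gives the tower

$$
|\psi_m\rangle=\binom nm^{-1/2}\sum_{s\in\{0,1\}^n,\ |s|=m}|s\rangle_{\mathcal A}|s\rangle_{\mathcal B},\qquad m=0,\dots,n. \tag{2}
$$

Here $s_p=1$ denotes spin up and $|s|=\sum_ps_p$. Throughout, we write

$$
\nu=\frac mn,\qquad g=\nu(1-\nu),\qquad \kappa=\frac1n\ln\binom nm .
$$

Since $\binom nm\ge(n/m)^m$, we have $\kappa\ge\nu\ln(1/\nu)\ge g$. Statements about volume laws refer to $\nu$ bounded away from $0$ and $1$.

### B. Entanglement entropy of the scar states

Let $A$ be any set of sites and $S_A$ its von Neumann entropy. Let $\partial A$ be the set of nearest-neighbor lattice bonds with exactly one end in $A$, and put $v(A)=\min(|A|,N-|A|)$. A pair is *split* if exactly one of its spins lies in $A$, and $q$ denotes the number of split pairs.

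In Appendix A, we use the expansion of the Margulis graph to show that every $A$ satisfies

$$
v(A)\le18\,q+47\,|\partial A|. \tag{3}
$$

Thus a large region with a short boundary must split many pairs.

**Theorem 1.** *For every $L$, $m$ and $A$,*

$$
S_A(\psi_m)\ \ge\ \kappa q\ \ge\ \frac{\kappa}{18}\big[v(A)-47|\partial A|\big]. \tag{4}
$$

*Proof.* The complement of $A$ holds a copy of $s_p$ for each split pair. The reduced density matrix is therefore block diagonal in these $q$ variables, and $S_A$ is at least their joint Shannon entropy.

The variables $s_p$ are exchangeable, and conditioning does not increase entropy. The entropy of $q$ of them is therefore concave in $q$. It equals $0$ at $q=0$ and $n\kappa$ at $q=n$, so it is at least $q\kappa$. The second inequality is Eq. (3). ∎

At half filling, any region with $|\partial A|=o(v(A))$ thus has entropy at least $(\ln2/18-o(1))\,v(A)$. This holds whatever its shape, position or number of components.

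### C. Parent Hamiltonian

Define a graph $G$ whose vertices are the pairs. For each $i$, join $(u,i)$ and $(u',i)$ if $u$ and $u'$ are neighbors in the open grid $\{0,\dots,L-1\}^2$. Connect the two grids by one further edge, the *bridge*, between their corners $o_i=((0,0),i)$. On this graph, let

$$
K=\sum_{pp'\in G}J_{pp'}\,\mathbf S_p\cdot\mathbf S_{p'}+\sum_ph_pS^z_p .
$$

Following Refs. [7–9], we place opposite copies of $K$ on $\mathcal A$ and $\mathcal B$ and couple them:

$$
H=H_0+\mu\sum_rS_r^z,\qquad
H_0=K_{\mathcal A}-K_{\mathcal B}+c\sum_{i=1,2}\Big(\mathbf S_{\alpha(o_i)}\cdot\mathbf S_{\beta(o_i)}-\tfrac14\Big). \tag{5}
$$

Both shears fix the origin, so the bridge and the $c$ terms act on a single plaquette. All other exchange terms have displacement $(2,0)$, $(0,2)$, $(4,2)$ or $(2,4)$. Hence $H$ is a two-body Heisenberg model whose range is at most six lattice steps for every $L$.

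**Theorem 2.** *For all couplings, $H|\psi_m\rangle=\mu(2m-n)|\psi_m\rangle$. For Lebesgue almost every $(J,h,c)$ and all but finitely many $\mu$, each of these eigenvalues is nondegenerate.*

For the first statement, identify an operator $X$ with the vector $|X\rangle\!\rangle=\sum_{s,s'}X_{ss'}|s\rangle_{\mathcal A}|s'\rangle_{\mathcal B}$. Since $K$ is real and symmetric,

$$
(K_{\mathcal A}-K_{\mathcal B})|X\rangle\!\rangle=|[K,X]\rangle\!\rangle. \tag{6}
$$

The state $\psi_m$ corresponds to the projector onto a magnetization sector, which commutes with $K$. Each $c$ term is proportional to the singlet projector of a pair and also annihilates $\psi_m$.

Nondegeneracy is proved in Appendix B. It ensures that the scars cannot be removed by a different choice of eigenbasis. The scars also lie in the middle of their sectors. Indeed, $K_{\mathcal A}-K_{\mathcal B}$ is traceless in each sector, so the scar energy is within $2|c|$ of the mean energy.

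## III. Localization

We now specify the disorder. Let $L$ be a power of two. A *square of level $k$* is one of the aligned $2^k\times2^k$ squares that tile either grid of $G$. The level of a grid edge is the least $k$ for which both of its ends lie in one such square.

Fix any $W>0$ and any integer $k_0\ge0$, and draw all couplings independently and uniformly:

- the fields $h_p$ from $[-W,W]$;
- the bridge coupling and $c$ from $[0,1]$;
- the coupling of a level-$k$ edge from $[0,\varepsilon_k]$, where

$$
\varepsilon_k=\begin{cases}1,&k\le k_0,\\ \exp\!\big(-e^{8\cdot4^k}\big),&k>k_0.\end{cases} \tag{7}
$$

The scales $\varepsilon_k$ do not depend on $L$, and at most a fraction $2^{-k_0}$ of the edges is weakened. The distribution has a density, so Theorem 2 applies almost surely.

### A. Simple example

Consider a square $R$ containing $t$ pairs, and let $K_R$ be the part of $K$ inside it. If $\alpha(R)$ and $\beta(R)$ are isolated, their eigenstates are products $|a\rangle|b\rangle$ of eigenstates of $K_R$, with energies $E_a-E_b$.

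The states with $a=b$ have zero energy for every disorder realization, and the scars are supported on them. They form only a fraction $2^{-t}$ of all states. In Appendix C, we prove that there is almost surely no other degeneracy:

$$
\text{the numbers }E_a-E_b\text{ with }a\ne b\text{ are nonzero and distinct.} \tag{8}
$$

A sufficiently weak coupling therefore leaves all states with $a\neq b$ close to products. We next repeat this argument on every scale.

### B. General characterization of localization

We partition the spins into *blocks* of level $k$. For each level-$k$ square $R$ that does not contain the origin, $\alpha(R)$ and $\beta(R)$ are two *bulk blocks*. The remaining $4^{k+1}$ spins form the *central block* $C_k$. Thus $C_0$ is the plaquette at the origin, and the largest central block is the whole lattice.

For $k\ge1$, a bulk block consists of four blocks of level $k-1$, which we call its children. The children of $C_k$ are $C_{k-1}$ and the blocks $\alpha(R_i),\beta(R_i)$ of six squares $R_1,\dots,R_6$.

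Let $H_B$ be the sum of the terms of $H_0$ supported in a block $B$. For $k\ge1$, write $H_B=H_B^0+V_B$, where $H_B^0$ is the sum of the Hamiltonians of the children. The remainder contains at most $8\cdot2^k$ exchange terms, all of level $k$, so

$$
\|V_B\|\le6\cdot2^k\varepsilon_k. \tag{9}
$$

**Lemma 1.** *Almost surely, the following statements hold.*

*(i) For a bulk block, $H_B^0$ has a simple spectrum.*

*(ii) Let $\mathcal E$ be an eigenspace of $H_{C_{k-1}}$. If $a_i\ne b_i$ for all $i$, then $\mathcal E\otimes\bigotimes_{i=1}^6|a_i\rangle|b_i\rangle$ is a full eigenspace of $H^0_{C_k}$.*

*Proof.* The energy difference of two product eigenstates is a sum of contributions from the child squares and, in case (ii), from $C_{k-1}$. These contributions depend on disjoint sets of couplings.

Rescaling the couplings of one square rescales its contribution. If that contribution is nonzero, the sum vanishes for at most one scale factor, and hence on a set of measure zero. Almost surely, equal total energies therefore require each contribution to vanish. Both claims now follow from Eq. (8). ∎

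We call the eigenspaces in (ii) *regular*. Let $\gamma_B$ be the smallest spacing between distinct eigenvalues of $H_B^0$, and set $\delta_k=16^{-k}$. A level-$k$ block is *resonant* if $\|V_B\|>\delta_k\gamma_B/2$. In Appendix D, we prove that

$$
\Pr(B\text{ is resonant})\le e^{-4^k}\qquad\text{for all }k\ge k_1, \tag{10}
$$

where $k_1$ depends only on $W$ and $k_0$.

Suppose that $B$ is not resonant. By Weyl's inequality, each eigenvalue $E$ of $H_B$ lies within $\|V_B\|$ of a unique eigenvalue $E^0$ of $H_B^0$. The total multiplicity assigned to $E^0$ equals its own multiplicity. This also holds separately in each magnetization sector of $B$.

Let $\psi$ be a unit eigenvector with energy $E$, and let $P$ project onto the eigenspace of $E^0$. We have $\|(H^0_B-E)\psi\|\le\|V_B\|$, and all other eigenvalues of $H_B^0$ are at least $\gamma_B/2$ away from $E$. Hence

$$
\|(1-P)\psi\|\le2\|V_B\|/\gamma_B\le\delta_k .
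$$

The state $\phi=P\psi/\|P\psi\|$ is therefore within trace distance $\delta_k$ of $\psi$.

The Fannes-Audenaert inequality [20] bounds the entropy difference of two $d$-dimensional states at trace distance at most $\delta\le1/2$ by $\delta\ln d+h_2(\delta)$, where $h_2$ is the binary entropy. It gives, for every $A$,

$$
|S_{A\cap B}(\psi)-S_{A\cap B}(\phi)|\le\eta_k:=4^{k+1}\delta_k\ln2+h_2(\delta_k). \tag{11}
$$

These errors are summable, with $\sum_{k\ge1}\eta_k<2$.

### C. Entanglement entropy

**Theorem 3.** *There are weights $w_e\ge0$ on the lattice bonds, determined by the disorder, whose means satisfy $\mathbb E\,w_e\le C(W,k_0)$ for all $L$. Almost surely, they have the following property. Let $0<m<n$ and $\xi\ge0$, and take any orthonormal eigenbasis of $H$ in the magnetization sector of $\psi_m$. Then all but a fraction $13\,e^{-g\xi/3}$ of the basis states satisfy*

$$
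S_A\le\sum_{e\in\partial A}w_e+\xi\qquad\text{for all sets }A\text{ simultaneously.} \tag{12}
$$

*Proof.* For a block of level $k\ge1$, set $\eta_B=|B|$ if it is resonant and $\eta_B=\eta_k$ otherwise. We say that $A$ *cuts* a block if the block meets both $A$ and its complement. Define

$$
\Gamma(B)=\sum_{B'\subseteq B,\ B'\text{ cut}}\eta_{B'},
$$

where the sum runs over blocks of level at least one.

*Bulk blocks.* Every eigenvector of a bulk Hamiltonian $H_B$ satisfies $S_{A\cap B}\le\Gamma(B)$. This is immediate if $B$ is uncut or resonant. Otherwise, Lemma 1(i) shows that $\phi$ is a product of eigenvectors of the children. Entropy is additive on products, so the claim follows from Eq. (11) by induction on the level.

*Central blocks.* We assign a *depth* to each eigenspace of $H_{C_k}$. The depth is zero if $k=0$ or if $C_k$ is resonant. In all other cases, consider the associated eigenspace of $H^0_{C_k}$. If it is regular, the depth is that of $\mathcal E$. If it is not regular, the depth is $k$.

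Every unit vector in an eigenspace of depth $j$ satisfies

$$
S_{A\cap C_k}\le\Gamma(C_k)+\tfrac12|C_j|\ln2\le\Gamma(C_k)+6\cdot4^{j-1}. \tag{13}
$$

In the regular case, this follows by the same induction, using Lemma 1(ii). In the other cases, it follows because $S_{A\cap C_k}$ is at most $\frac12|C_k|\ln2$ and vanishes when $C_k$ is uncut.

*Boundary weights.* Each block is connected by its exchange terms. A cut block therefore contains an exchange term with one end on each side of the cut. A lattice path of at most six steps joins these ends and contains a bond $e\in\partial A$. Some site of the block then lies within two steps of an endpoint of $e$.

There are at most 18 such sites for each $e$. Define $w_e$ as the sum of $\eta_B$ over all blocks containing at least one of them. For the whole lattice, this gives $\Gamma\le\sum_{e\in\partial A}w_e$. By Eq. (10),

$$
\mathbb E\,w_e\le18\Big(2+\sum_{k<k_1}4^{k+1}+\sum_{k\ge k_1}4^{k+1}e^{-4^k}\Big)=:C(W,k_0).
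$$

*Counting.* It remains to show that large depths are rare. Label the eigenvectors of each $K_R$ bijectively by spin configurations of the same magnetization, and let $j\ge1$.

At fixed magnetization, the number of depth-$j$ states of $H_{C_j}$ is at most the number of configurations of $C_j$ that agree on $\alpha(R_i)$ and $\beta(R_i)$ for some $i$. Each later step from $C_{k-1}$ to $C_k$ can at most combine these states with all configurations of the added spins. Both statements use the matching of multiplicities in each sector.

The fraction of depth-$j$ states in the sector of $\psi_m$ is thus at most $6P_t$, with $t=4^{j-1}\le N/16$. Here $P_t$ is the probability that each of $t$ given pairs has parallel spins in a uniformly random configuration with $2m$ up spins. Generate this configuration by conditioning independent spins with up probability $\nu$. Then

$$
P_t\le(1-2g)^t\,\frac{\max_l\Pr[\mathrm{Bin}(N-2t,\nu)=l]}{\Pr[\mathrm{Bin}(N,\nu)=N\nu]} .
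$$

The denominator is at least $(8Ng)^{-1/2}$ [21]. Fourier inversion, together with $|1-\nu+\nu e^{i\theta}|\le e^{-2g\theta^2/\pi^2}$ for $|\theta|\le\pi$, bounds the numerator by $[\pi/(8(N-2t)g)]^{1/2}$. The ratio is at most $\sqrt{8\pi/7}<2$, so $P_t\le2e^{-2gt}$.

Put $z=e^{-g\xi/3}$. We may assume $z<1/13$, since there is otherwise nothing to prove. By Eq. (13), a state can violate Eq. (12) only if its depth satisfies $4^{j-1}>\xi/6$, which forces $j\ge1$. The fraction of such states is at most $12(z+z^4+z^{16}+\cdots)\le13z$. ∎

For example, take a region with $v(A)\propto L^2$ and $|\partial A|\propto L$, and choose $\xi=L$. All but a fraction $13e^{-gL/3}$ of the sector obeys an entropy bound whose disorder average is $O(L)$. By Theorem 1, the scar in the same sector has entropy of order $L^2$. The tower therefore consists of inverted scars in the thermodynamic limit.

## IV. Scar dynamics

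The product of Bell states equals $2^{-n/2}\sum_m\binom nm^{1/2}|\psi_m\rangle$. By Theorem 2, its fidelity at time $t$ is

$$
F(t)=\Big|2^{-n}\sum_m\binom nme^{-2i\mu mt}\Big|^2=\cos^N(\mu t). \tag{14}
$$

The shears thus preserve the perfect revivals of Refs. [7,8]. The period is $\pi/\mu$ for every size and every disorder realization.

## V. Alternative model

Theorem 1 gives no information when $|\partial A|$ is comparable to $v(A)$. This restriction is real, since the union of the even rows splits no pair. We now remove it.

### A. Scar states and parent Hamiltonian

As in the construction of graph states [22], apply a controlled phase to every nearest-neighbor bond:

$$
U=\exp\Big[\frac{2\pi i}{3}\sum_{\langle rr'\rangle}\big(\tfrac12+S_r^z\big)\big(\tfrac12+S_{r'}^z\big)\Big],\qquad
|\psi_m'\rangle=U|\psi_m\rangle,\qquad H'=UHU^\dagger .
$$

Cluster-state versions of the rainbow and antipodal scars appear in Ref. [14].

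The Hamiltonian $H'$ conserves magnetization and has finite range, with each term acting on at most ten spins. Theorem 2 and Eq. (14) carry over by conjugation.

Theorem 3 also carries over, with $w_e$ replaced by $w_e+2\ln2$. Only gates on $\partial A$ can change $S_A$. Each can be applied by moving one spin across the cut and back, and each move changes the entropy by at most $\ln2$.

### B. Entanglement entropy of the scar states

**Theorem 4.** *For every $L\ge2$, every $2\le m\le n-2$ and every set of spins $A$,*

$$
S_A(\psi'_m)\ \ge\ \frac{\nu^2(1-\nu)^2}{3\times10^4}\,\min(|A|,N-|A|). \tag{15}
$$

No state has entropy above $\min(|A|,N-|A|)\ln2$, so the dependence on $A$ is optimal. We have not optimized the constant.

*Proof.* Assume $v(A)>0$ and write $S=S_A(\psi_m')$. We use the fact that measurements made separately on the two sides cannot increase the average entanglement entropy [23].

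*Split pairs.* Since $U$ is diagonal, the proof of Theorem 1 still gives $S\ge\kappa q\ge gq$.

If $q=0$, choose one pair on each side and measure $s_p$ on all the others. With probability $2m(n-m)/[n(n-1)]\ge2g$, exactly one chosen pair is up, and the remaining state has entropy $\ln2$. In all cases, therefore,

$$
S\ge g\max(q,1). \tag{16}
$$

*Selecting boundary bonds.* Each pair touches at most eight lattice bonds. At least $|\partial A|-8q$ boundary bonds thus join a pair inside $A$ to a pair outside $A$. They form a bipartite multigraph on the unsplit pairs, with degree at most eight.

Choose two adjacent pairs in this multigraph and call them a *link*. Delete all bonds that touch a neighbor of either pair, and repeat. Each step deletes at most $16\cdot8=128$ bonds. We obtain $t\ge(|\partial A|-8q)/128$ disjoint links, with no boundary bond between different links.

By Eq. (1), the two spins of a pair lie on opposite checkerboard sublattices. The two pairs of a link are therefore joined by either one or two bonds. Group the links into $t'\ge(t-2)/2$ disjoint couples, such that both links of a couple have the same number of bonds. Then

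$$
|\partial A|\le8q+256\,t'+256. \tag{17}
$$

*Extracting entanglement.* Measure $s_p$ on all pairs outside the couples. Within a couple, let $x_1,x_2$ be the values of $s_p$ inside $A$, and let $y_1,y_2$ be the values linked to them outside $A$. Measure $x_1+x_2$ and $y_1+y_2$. All these measurements are local to one side.

The outcomes already enforce $|s|=m$. Up to diagonal unitaries on each side, the resulting state is therefore a tensor product over the couples. For a given couple, both sums equal one with probability

$$
\frac{4m(m-1)(n-m)(n-m-1)}{n(n-1)(n-2)(n-3)}\ge g^2 .
$$

In that event, its amplitudes are $\frac12\omega^{x_1y_1+(1-x_1)(1-y_1)}$, with $\omega=e^{\pm2\pi i/3}$. The matrix $\frac12\begin{pmatrix}\omega&1\\1&\omega\end{pmatrix}$ has squared singular values $1/4$ and $3/4$. The couple then contributes entropy $h_2(1/4)>1/2$, and hence

$$
S\ge g^2t'/2. \tag{18}
$$

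Since $g\le1/4$, Eq. (16) gives $\max(q,1)\le S/(4g^2)$. Equations (17) and (18) then give $|\partial A|\le578\,S/g^2$. Inserting both bounds in Eq. (3), we obtain

$$
v(A)\le(4.5+47\cdot578)\,S/g^2\le3\times10^4\,S/g^2 . \qquad ∎
$$

## VI. Conclusion

We constructed a finite-range spin-1/2 model in two dimensions with an exact, nondegenerate, equally spaced tower of scars. At any fixed filling $0<\nu<1$, the scars obey a volume law for every bipartition. The other eigenstates in the same sectors obey an area law, up to an excess whose distribution has an exponential tail independent of the system size. A two-body Heisenberg version has the same properties, with the volume law holding for all regions whose boundary is small compared with their volume.

The exact eigenstates, their entropy bounds and their revivals do not depend on the couplings. They therefore also occur for uniform exchange in a random field, which is the type of disorder used in Ref. [7]. The area law does rely on the rapidly decreasing bonds of Eq. (7), and we make no claim about localization for uniform exchange or about level statistics. As in Ref. [7], the exceptional eigenstates need not be limited to the tower.

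## Appendix A: Expansion of the pairing

Let $\tau_1,\tau_2$ be the unit translations of $\mathbb Z_L^2$ in the $x$ and $y$ directions. The Margulis graph is the 8-regular multigraph with edges $\{u,fu\}$, for $f\in\{T_1,\tau_1T_1,T_2,\tau_2T_2\}$. Its second-largest adjacency eigenvalue is at most $5\sqrt2$ for every $L$ [18]. Consequently, the number of edges leaving any set $Y$ is at least

$$
(8-5\sqrt2)\,\frac{|Y||Y^c|}{L^2}\ge\frac49\min(|Y|,|Y^c|). \tag{A1}
$$

Take $Y=\{u:2u\in A\}$. For a bijection $f$, let $d(f)$ count the cells $u$ for which exactly one of $u$ and $fu$ lies in $Y$. Then $d(ff')\le d(f)+d(f')$.

The straight two-step paths from $2u$ to $2\tau_iu$ share no bonds, so $d(\tau_1)+d(\tau_2)\le|\partial A|$. For the shears, use the paths

$$
\begin{aligned}
&2u\Rightarrow2T_1u+(1,0)\to2T_1u,\\
&2u\to2u+(0,1)\Rightarrow2T_2u+(1,1)\to2T_2u+(1,0)\to2T_2u,
\end{aligned}
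$$

where $\Rightarrow$ denotes a pair and $\to$ a lattice bond. Together, these paths use each pair once and each bond at most twice. Hence $d(T_1)+d(T_2)\le q+2|\partial A|$, and at most $2q+5|\partial A|$ Margulis edges leave $Y$.

A cell that meets both $A$ and its complement contains at least two boundary bonds. There are thus at most $|\partial A|/2$ such cells. It follows that $|A|\le4|Y|+\frac32|\partial A|$, and likewise for the complements. With Eq. (A1), this gives

$$
v(A)\le9\,(2q+5|\partial A|)+\tfrac32|\partial A|,
$$

which implies Eq. (3).

## Appendix B: Nondegeneracy of the scar states

The tower gives $\dim\ker H_0\ge n+1$. If equality holds for one choice of couplings, a minor of $H_0$ of size $2^N-n-1$ is a nonzero polynomial in the couplings. Equality then holds almost everywhere, so a single example suffices.

The graph $G$ contains a path through all its vertices, obtained by snaking through each grid from its corner and adding the bridge. Set $J=0$ off this path. Take the fields to be distinct powers of two and the path couplings small and nonzero, so that $K$ has a simple spectrum. By Eq. (6), the kernel at $c=0$ consists of the vectors $|X\rangle\!\rangle$ with $X$ a polynomial in $K$.

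The coupling term is $-c$ times a sum of two singlet projectors. By first-order degenerate perturbation theory, the kernel dimension at small $c\ne0$ is at most the dimension of the space of such $X$ annihilated by both projectors.

The singlet is proportional to $|\sigma^y\rangle\!\rangle$. The Pauli expansion of such an $X$ therefore contains no $\sigma^y$ at $o_1$ or $o_2$. As a polynomial in $K$, the operator $X$ is invariant under global rotations about $z$, so it contains no $\sigma^x$ there either. Thus $X$ commutes with $K$, $\sigma^z_{o_1}$ and $\sigma^z_{o_2}$.

We propagate these relations along the path, as in the control argument of Ref. [24]. With $F_{pp'}=S^+_pS^-_{p'}+S^-_pS^+_{p'}$, we have

$$
K-\sigma_p^zK\sigma_p^z=\sum_{p'}J_{pp'}F_{pp'},\qquad
F_{pp'}\sigma^z_pF_{pp'}=\tfrac12(\sigma^z_{p'}-\sigma^z_p).
$$

Applying $O\mapsto O-\sigma^z_pO\sigma^z_p$ to $K$ at both $o_1$ and $o_2$ isolates $F_{o_1o_2}$. Moving outward, the first identity gives the next $F$, and the second gives the next $\sigma^z$.

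So $X$ commutes with every $\sigma_p^z$ and with every $F$ on the path. It is therefore diagonal and depends only on $|s|$. These operators form a space of dimension $n+1$, as required.

Almost everywhere, then, $\psi_m$ is the only zero mode of $H_0$ in its sector. Eigenvalues of $H$ from different sectors coincide for only finitely many $\mu$. This proves Theorem 2.

## Appendix C: Nondegenerate gaps

We prove Eq. (8). A related genericity result for other spin chains is given in Ref. [25].

Consider the product of $E_a-E_b-E_{a'}+E_{b'}$ over all distinct ordered pairs $(a,b)\neq(a',b')$ with $a\ne b$ and $a'\ne b'$. It is symmetric in the eigenvalues and hence a polynomial in the couplings. It is nonzero exactly when Eq. (8) holds. Every square contains a path through all its vertices, so one example on an open chain suffices.

We construct by induction a chain of $t$ spins that satisfies Eq. (8) and has distinct end polarizations $z_a=\langle a|S^z_t|a\rangle$. For $t=1$, any nonzero field works.

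Attach a new spin with field $h$ and exchange $J$, where $h$ exceeds twice the spectral width of the chain. Nondegenerate perturbation theory gives

$$
\begin{aligned}
E_{a,\pm}&=E_a\pm\frac h2\pm\frac J2z_a+O(J^2),\\
z_{a,\pm}&=\pm\frac12\mp\frac{J^2}4\sum_b\frac{|\langle b|S_t^\pm|a\rangle|^2}{(E_a-E_b\pm h)^2}+O(J^3).
\end{aligned}
$$

As $h\to\infty$, the sum multiplied by $h^2$ tends to $\frac12\mp z_a$. Fix $h$ so large that the sums are distinct for different $a$. The new polarizations are then distinct for all small $J\ne0$.

At $J=0$, gaps coincide in only two ways:

1. The gaps $E_{a,+}-E_{b,+}$ and $E_{a,-}-E_{b,-}$ coincide for $a\ne b$. Their first-order shifts differ by $J(z_a-z_b)\neq0$.
2. The gaps $E_{a,+}-E_{a,-}$ coincide for all $a$, as do their negatives. Their first-order shifts $Jz_a$ are distinct.

A small nonzero $J$ removes all these coincidences, which completes the induction.

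## Appendix D: Probability of a resonance

We need an elementary bound. Let $f$ be a nonzero integer polynomial of total degree at most $D$, in independent real variables with densities at most $\rho$. For $0<\zeta\le1$,

$$
\Pr\big(|f|<\zeta^D\big)\le2\rho\zeta D. \tag{D1}
$$

We prove this by induction on the number of variables. It is clear for a nonzero integer constant. In general, let $f$ have degree $d$ and leading coefficient $f_d$ in the first variable. By induction, $|f_d|\ge\zeta^{D-d}$ except with probability $2\rho\zeta(D-d)$. Given the other variables, the first lies within $\zeta$ of one of the $d$ complex roots with probability at most $2\rho\zeta d$. Outside these two events, $|f|\ge\zeta^D$.

Now let $B$ have level $k$. The map $O\mapsto[4H_B^0,O]$ is a matrix of size $D=4^{|B|}\le e^{5.55\cdot4^k}$, whose entries are integer linear forms in the couplings. Its eigenvalues are four times the energy differences of $H_B^0$. Each spin takes part in at most four exchange terms, so these eigenvalues have modulus at most $\Lambda=4^{k+2}(W+4)$.

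Let $f$ be the lowest-order coefficient of the characteristic polynomial that does not vanish identically in the couplings. It is an integer polynomial of degree at most $D$. Wherever $f\ne0$, its modulus is the product of the moduli of the nonzero eigenvalues. Therefore

$$
|f|\le4\gamma_B\Lambda^{D-1}\le\gamma_B\Lambda^D .
$$

The operator $H_B^0$ contains no edges above level $k-1$. For large $k$, we may thus take $\rho=1/\varepsilon_{k-1}=\exp(e^{2\cdot4^k})$. Choose $\zeta=e^{-4^k}/(2\rho D)$. By Eq. (D1), with probability at least $1-e^{-4^k}$,

$$
\ln\frac1{\gamma_B}\le D\ln\frac\Lambda\zeta\le e^{5.55\cdot4^k}\big[e^{2\cdot4^k}+O(4^k)\big]\le e^{7.6\cdot4^k}
$$

for all sufficiently large $k$. Since $\ln(1/\varepsilon_k)=e^{8\cdot4^k}$, Eq. (9) then gives $\|V_B\|\le\delta_k\gamma_B/2$ for all $k\ge k_1(W,k_0)$. This proves Eq. (10).
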